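\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Category and the volume spectrum]{Lusternik--Schnirelmann category and the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that min-max for the area of hypersurfaces gives different spectra according to whether families are measured by cup powers or by Lusternik--Schnirelmann category. In every conformal class in dimension at least three, arbitrarily many category widths can lie below the third term of the volume spectrum, and a gap already occurs for explicit metrics on $S^5$ arbitrarily close to the round one. We also show that the ratio of the two $p$-th widths is at most logarithmic in $p$, uniformly in the metric.
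\end{abstract}

\maketitle

\section{Introduction}

The \emph{volume spectrum} of a closed connected Riemannian $n$-manifold $(M,g)$ is a sequence $\omega_1\le\omega_2\le\cdots$ of min-max values for the area of hypersurfaces \cite{Gromov,Guth,MN17}. Let $\mathcal C(M)$ be the space of sets of finite perimeter in $M$, modulo null sets, with the $L^1$ topology. Complementation is a free involution on $\mathcal C(M)$. The quotient is the space $\mathcal Z(M)$ of mod $2$ boundaries, which is weakly equivalent to $\R P^\infty$ \cite{Almgren}, \cite[\S5]{MN21}.

By a \emph{family} we mean a continuous odd (that is, equivariant) map $\Phi:Y\to\mathcal C(M)$, where $Y$ is a finite complex with a free involution. As in \cite{MN17,LMN}, we require \emph{no concentration of mass}: the perimeter of $\Phi(y)$ in a ball tends to zero with the radius, uniformly in $y$ and in the centre. Let $t\in H^1(Y/\pm;\F_2)$ classify the double cover $Y\to Y/\pm$. The \emph{height} $\hgt Y$ is the largest $k$ with $t^k\ne0$, and
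\[
\omega_p(M,g)=\inf\Big\{\sup_{y\in Y}\Per_g\Phi(y)\ \Big|\ \hgt Y\ge p\Big\}.
\]
These numbers satisfy a Weyl law \cite{LMN}, and they underlie the construction of infinitely many minimal hypersurfaces in \cite{MN17}.

In classical critical point theory, cup powers serve as a lower bound for category. The category of the induced map $Y/\pm\to\mathcal Z(M)$ is the normalized sectional category of $Y\to Y/\pm$. By Schwarz's fibred join criterion \cite{Schwarz}, it equals the \emph{index}
\[
\ind Y=\min\{k\mid\text{there is an odd map }Y\to S^k\}.
\]
This is the essential dimension in Gromov's theory of non-linear spectra \cite{Gromov}, and it gives a second sequence.

\begin{defn}
The \emph{category widths} of $(M,g)$ are
\[
\gamma_p(M,g)=\inf\Big\{\sup_{y\in Y}\Per_g\Phi(y)\ \Big|\ \ind Y\ge p\Big\}.
\]
\end{defn}

We have $\gamma_p\le\omega_p$ because $\hgt Y\le\ind Y$, and equality holds for $p=1$. For a fixed metric, the arguments of Gromov and Guth show that both sequences grow like $p^{1/n}$, with constants depending on the metric \cite{Gromov,Guth}. The elementary bound $\omega_p\le p\,\omega_1$ gives the uniform estimate $\omega_p\le p\,\gamma_p$.

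Several other versions of the volume spectrum have been compared with it. Gaspar and Guaraco \cite{GG} defined one by means of the Allen--Cahn energy, and Dey \cite{Dey} proved that it coincides with $\omega_p$. The half-volume versions also coincide \cite{Talipov}, and they interlace with $\omega_p$ \cite{JZ}. All of these use cup powers. Category is pointed out as a natural alternative in \cite[Remark 1]{GG}, but to our knowledge it has not been decided whether it leads to the same numbers. Index and height have long been known to differ for abstract involutions \cite{CF,Stolz}. The question is whether they can differ on sublevel sets of area. For the Dirichlet energy they cannot, since both invariants produce the Laplace eigenvalues.

Our main result shows that the two spectra are different, even if a bounded shift of the index is allowed.

\begin{thm}\label{thm:main}
Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$, and let $q\ge3$. There is a smooth metric $g$ conformal to $g_0$ with
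\[
\gamma_q(M,g)<\omega_3(M,g).
\]
In particular $\gamma_p(M,g)<\omega_p(M,g)$ for all $3\le p\le q$.
\end{thm}

The metrics in Theorem \ref{thm:main} are very far from round. The gap also occurs in positive curvature, and there it can be computed to first order.

\begin{thm}\label{thm:sphere}
Let $g_0$ be the round metric on $S^5\subset\C^3$, let $A_0$ be the area of an equator, and put $g_\eps=(1+\eps|z_1^2+z_2^2+z_3^2|^2)^{1/2}g_0$. As $\eps\to0^+$,
\[
\gamma_3(S^5,g_\eps)=A_0\big(1+\tfrac{16}{35}\eps\big)+o(\eps),\qquad
\omega_3(S^5,g_\eps)=A_0\big(1+\tfrac{19}{35}\eps\big)+o(\eps).
\]
\end{thm}

Finally we bound the discrepancy, replacing the factor $p$ above by a logarithm.

\begin{thm}\label{thm:log}
For each $n\ge2$ there is a constant $C_n$ such that
\[
\omega_p(M,g)\le C_n(1+\log p)\,\gamma_p(M,g)
\]
for every closed connected Riemannian $n$-manifold and every $p\ge1$.
\end{thm}

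The topological input to Theorems \ref{thm:main} and \ref{thm:sphere} is the double cover of a lens space with fundamental group $\Z/4$. Its height is one, while its fibred joins fail to have sections for a reason that ordinary cohomology does not see. We review this in Section \ref{sec:index}. To prove Theorem \ref{thm:main} we encode this cover in the cheap cuts of a weighted graph, and realize the graph by a conformal factor. Theorem \ref{thm:sphere} follows from the isoperimetric inequality and a computation with the Funk transform. Theorem \ref{thm:log} is proved by repeated bisection.

\section{Index and height}\label{sec:index}

For $r\ge2$ let $L_r=S^{2r-1}/\{\pm1\}$, with the free involution induced by multiplication by $i$. The orbit space is the lens space $S^{2r-1}/(\Z/4)$. The map $w\mapsto w\otimes w$ embeds $L_r$ equivariantly in the unit sphere of $\operatorname{Sym}^2\C^r\cong\R^d$, where $d=r(r+1)$ and the sphere has the antipodal involution. Write $X_r\subset S^{d-1}$ for the image, and let
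\[
Y_r=\{(\tau,y)\in\R\times\R^d\mid \tau^2+|y|^2=1,\ y\in\R_{\ge0}X_r\}
\]
be its unreduced suspension.

The next lemma is classical. The $K$-theory argument goes back to Vick \cite{Vick}, and the exact index of $L_r$ was found by Stolz \cite{Stolz}.

\begin{lem}\label{lem:lens}
We have $\hgt L_r=1$ and $\ind Y_r\ge r-2$. Moreover $\ind Y_2\ge3$.
\end{lem}

\begin{proof}
On the lens space, $t$ is nonzero and is the reduction of a class with $\Z/4$ coefficients. Hence $t^2=Sq^1t=0$.

Let $\lambda$ denote the real line bundle of a double cover. On the lens space $\lambda\otimes\C=\eta^2$, where $\eta$ is the standard complex line bundle. An odd map $Y_r\to S^k$ restricts to an odd map $L_r\to S^{2j-1}$, where $j=\lfloor k/2\rfloor+1$. This is a section of the $2j$-fold fibred join of the cover, which is the sphere bundle of $j\eta^2$. The Euler class $(1-\eta^2)^j$ must therefore vanish in
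\[
K^0(L_r/\pm)=\Z[\eta]/\big(\eta^4-1,(1-\eta)^r\big)
\]
(see \cite[\S2.7]{Atiyah}). Setting $\eta=i$, we find that $(1-i)^r$ divides $2^j$ in $\Z[i]$. Thus $r\le2j\le k+2$.

For the last claim, let $e$ be the Euler class of $\lambda$ with twisted integer coefficients. The space $Y_2/\pm$ is the Thom space of $\lambda$ over $L_2/\pm$, and the section $\tau$ identifies $e$ with the image of the Thom class. Under the Thom isomorphism $e^3$ corresponds to
\[
e^2=c_1(\eta^2)=2c_1(\eta)\ne0\quad\text{in }H^2(L_2/\pm;\Z)\cong\Z/4 .
\]
So $3\lambda$ has no nowhere-zero section over $Y_2/\pm$, and there is no odd map $Y_2\to S^2$.
\end{proof}

Both of our lower bounds for $\omega_3$ come from the following observation.

\begin{lem}\label{lem:slice}
Let $O\subset\R^d\setminus\{0\}$ be a symmetric open set which admits an odd map to $L_r$. Let $Y$ be a finite complex with a free involution, and let $(s,m):Y\to\R\times\R^d$ be an odd map with $m(s^{-1}(0))\subset O$. Then $\hgt Y\le2$.
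\end{lem}

\begin{proof}
The invariant open sets $\{s\ne0\}$ and $m^{-1}(O)$ cover $Y$. The class $t$ vanishes on the orbit space of the first, and $t^2$ vanishes on that of the second. Hence $t^3=0$.
\end{proof}

\begin{rem}\label{rem:local}
On the lens space $e^3=2e\,c_1(\eta)=0$, since $2e=0$. The same proof therefore gives $e^4=0$ on $Y/\pm$. By the Gysin sequence of $4\lambda$, every class of degree at least $4$ on $\R P^\infty$, with any local coefficients, is a multiple of $e^4$. So no such class pulls back non-trivially to $Y/\pm$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Fix $r=q+2$, so that $\ind Y_r\ge q$, and write $X=X_r\subset S^{d-1}$. Let $O\subset\R^d\setminus\{0\}$ be the open cone on a small symmetric tubular neighbourhood of $X$. It admits an odd map to $L_r$. We will find a metric and a number $c_0$ such that some family on $Y_r$ has supremal perimeter less than $c_0$, while Lemma \ref{lem:slice} applies to every family with perimeter at most $c_0$.

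We begin with a finite model.

\begin{lem}\label{lem:points}
There are numbers $0<b<b'\le1$ with the following property. For every sufficiently large even $N$ there is a centrally symmetric set of points $x_1,\dots,x_N\in S^{d-1}$, at most $2d$ of which lie on any affine hyperplane, such that the function
\[
h(v)=\frac1N\sum_i|\langle v,x_i\rangle|
\]
satisfies $h>b'$ on $X$ and $h<b$ on $S^{d-1}\setminus O$.
\end{lem}

\begin{proof}
Choose an even polynomial which exceeds $1$ on $X$ and is negative on $S^{d-1}\setminus O$. The cosine transform $\varphi\mapsto\int|\langle\,\cdot\,,x\rangle|\varphi(x)\,dx$ acts on the spherical harmonics of each even degree by a nonzero scalar \cite[\S3.4]{Groemer}. So our polynomial is the transform of an even polynomial $\varphi$. Adding a constant to $\varphi$ and normalizing, we obtain a probability measure $\mu$ with positive density for which $h_\mu(v)=\int|\langle v,x\rangle|\,d\mu$ satisfies
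\[
0<\max_{S^{d-1}\setminus O}h_\mu<\min_Xh_\mu\le1 .
\]
Take $b<b'$ strictly between this maximum and this minimum.

Sample $N/2$ independent points from $\mu$ and adjoin their negatives. Almost surely no $d+1$ of the sampled points lie on an affine hyperplane. The functions $h$ are $1$-Lipschitz, so the law of large numbers shows that $h\to h_\mu$ uniformly, almost surely.
\end{proof}

Put $\beta=b'^2-b^2$, $\Lambda=4/\beta$ and $c_0=\Lambda-b^2$. Give the complete bipartite graph on $N+N$ vertices the edge weights
\[
w_{ij}=\frac{\Lambda+\langle x_i,x_j\rangle}{N^2}.
\]
Up to the added constant these are the couplings of Hopfield's model \cite{Hopfield}. They are symmetric, and they satisfy $0<w_{ij}\le2\Lambda/N^2$ and $\sum_jw_{ij}=\Lambda/N$. For $a\in\R^N$ put $s(a)=\frac1N\sum a_i$ and $m(a)=\frac1N\sum a_ix_i$. For $a,c\in[-1,1]^N$ put
\[
E(a,c)=\sum_{i,j}w_{ij}(1-a_ic_j)=\Lambda-\Lambda s(a)s(c)-\langle m(a),m(c)\rangle .
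\]

\begin{lem}\label{lem:energy}
\begin{enumerate}[\rm(i)]
\item If $s(a+c)=0$ and $E(a,c)\le c_0$, then $m(a+c)\in O$.
\item If $(\tau,y)\in Y_r$ and $\sigma_i=\sgn(\tau+\langle y,x_i\rangle)\in\{-1,0,1\}$, then $E(\sigma,\sigma)\le c_0-3\beta/4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z=(a+c)/2\in[-1,1]^N$. Then $s(a)s(c)\le s(z)^2=0$ and $\langle m(a),m(c)\rangle\le|m(z)|^2$, so $|m(z)|\ge b$. The unit vector $v=m(z)/|m(z)|$ has $h(v)\ge\langle m(z),v\rangle\ge b$. Hence $v\in O$.

(ii) Write $y=|y|v$ with $v\in X$, and let $\sigma^0_i=\sgn\langle v,x_i\rangle$. Central symmetry gives $s(\sigma^0)=0$. The nonzero differences $\sigma_i-\sigma_i^0$ all have the sign of $\tau$, so $\frac1N\sum|\sigma_i-\sigma_i^0|=|s(\sigma)|$. It follows that
\[
|m(\sigma)|\ge\langle m(\sigma),v\rangle\ge h(v)-|s(\sigma)|\ge b'-|s(\sigma)| .
\]
By the Cauchy--Schwarz inequality, $b'^2\le(1+1/\Lambda)(|m(\sigma)|^2+\Lambda s(\sigma)^2)$. Therefore $E(\sigma,\sigma)\le\Lambda-b'^2+1/\Lambda=c_0-3\beta/4$.
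\end{proof}

Next we realize the graph by a density on $\R^n$. Metrics modelled on graphs were used by Colin de Verdi\`ere \cite{CdV} to prescribe eigenvalues, and by Papasoglu and Swenson \cite{PS} to produce large widths. Use coordinates $\xi_1,\dots,\xi_n$, and let $J_i=(3i-2,3i-1)$ and $I=(0,1)^{n-3}$. Define rows, columns and pillars by
\begin{align*}
R_i&=(1,3N-1)\times J_i\times(-2,-1)\times I,\\
C_j&=J_j\times(1,3N-1)\times(1,2)\times I,\\
T_{ij}&=J_j\times J_i\times(-2,2)\times I .
\end{align*}
Their closures lie in the open box $D=(0,3N)^2\times(-3,3)\times(-1,2)^{n-3}$. The pillar $T_{ij}$ meets each of $R_i$ and $C_j$ in a unit cube. With $A=(n+1)\Lambda/N$, put
\[
\rho_0=A\sum_i(\mathbf 1_{R_i}+\mathbf 1_{C_i})+\sum_{i,j}w_{ij}\mathbf 1_{T_{ij}} .
\]

\begin{lem}\label{lem:lower}
Let $u:D\to\{\pm1\}$ have bounded variation, and let $a_i$ and $c_j$ be its means over $R_i$ and $C_j$. Then $E(a,c)\le\int\rho_0\,d|\nabla u|$.
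\end{lem}

\begin{proof}
Let $a_{ij}$ and $c_{ij}$ be the means of $u$ over the cubes $R_i\cap T_{ij}$ and $C_j\cap T_{ij}$. On a box whose cross-section has area one, the cross-sectional mean of $u$ is a function of one variable, and its variation is at most that of $u$. Hence
\[
|a_i-a_{ij}|\le|\nabla u|(R_i),\quad|c_j-c_{ij}|\le|\nabla u|(C_j),\quad|a_{ij}-c_{ij}|\le|\nabla u|(T_{ij}).
\]
Since $u=\pm1$, the Poincar\'e inequality on the unit cube gives
\[
1-a_{ij}^2=\int_{R_i\cap T_{ij}}|u-a_{ij}|\le n\,|\nabla u|(R_i).
\]
Consequently
\begin{align*}
1-a_ic_j&\le|a_i-a_{ij}|+|c_j-c_{ij}|+|a_{ij}-c_{ij}|+(1-a_{ij}^2)\\
&\le(n+1)|\nabla u|(R_i)+|\nabla u|(C_j)+|\nabla u|(T_{ij}).
\end{align*}
Multiply by $w_{ij}$ and sum.
\end{proof}

Fix $N$ so large that
\begin{equation}\label{eq:N}
8d\Lambda/N+16d^2A<\beta/4 .
\end{equation}
Let $\zeta>0$. After multiplying $g_0$ by a large constant, we can identify $\overline D$ with a subset of $M$ so that the $g_0$-area of any hypersurface in $\overline D$ lies between its Euclidean area and $1+\zeta$ times that area. For $0<\theta<1/4$, replace each indicator function in $\rho_0$ by a smooth function with values in $[0,1]$ which equals $1$ on the box in question and is supported within distance $\theta$ of it. Then add the constant $\theta$. This gives a smooth positive function $\rho\ge\rho_0$ on $M$. We set
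\[
g=(2\rho)^{2/(n-1)}g_0,\qquad\text{so that}\qquad\Per_g\Omega=\int_{\partial^*\Omega}2\rho\,d\mathcal H^{n-1}_{g_0}.
\]

\begin{prop}\label{prop:omega}
We have $\omega_3(M,g)\ge c_0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:lower} to $u=2\cdot\mathbf 1_\Omega-1$. The means define a continuous odd map $(a,c):\mathcal C(M)\to[-1,1]^{2N}$ with $E(a,c)\le\Per_g\Omega$. Suppose that a family on $Y$ has perimeter at most $c_0$. By Lemma \ref{lem:energy}(i), the map $(s(a+c),m(a+c))$ satisfies the hypothesis of Lemma \ref{lem:slice} on $Y$. Hence $\hgt Y\le2$.
\end{proof}

\begin{prop}\label{prop:gamma}
If first $\zeta$ and then $\theta$ are chosen small enough, then $\gamma_q(M,g)<c_0$.
\end{prop}

\begin{proof}
For $(\tau,y)\in Y_r$ write $\ell_i=\tau+\langle y,x_i\rangle$ and $\sigma_i=\sgn\ell_i$. At most $2d$ of the $\ell_i$ vanish at any point of $Y_r$. By compactness there is $\kappa>0$ such that, at each point, at most $2d$ indices satisfy $|\ell_i|\le\kappa$. Call these indices \emph{undecided}. Let $Q_y(\xi)=\sum_{l=1}^dy_l\xi^l$, and choose $\delta>0$ with $|\delta Q_y|<\kappa$ on $[0,3N]$ whenever $|y|\le1$.

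Divide $D$ into the boxes
\[
P_i=D\cap\{\xi_3<0,\ 3i-3<\xi_2<3i\},\qquad P_j'=D\cap\{\xi_3>0,\ 3j-3<\xi_1<3j\},
\]
and fix a Morse function $f$ on $M$. Define $\Phi(\tau,y)$ to be the set where
\[
\ell_i+\delta Q_y(\xi_1)>0\text{ in }P_i,\quad \ell_j+\delta Q_y(\xi_2)>0\text{ in }P'_j,\quad \tau+Q_y(f)>0\text{ in }M\setminus D .
\]
None of these polynomials is identically zero, so their zero sets are null. Hence $\Phi$ is odd, and it is continuous by dominated convergence. The boundary of $\Phi(\tau,y)$ lies in the union of the walls $\partial P_i$ and $\partial P_j'$, at most $d$ hyperplane sections of each box, and at most $d$ level sets of $f$. So $\Phi$ has bounded $g_0$-perimeter and no concentration of mass.

We estimate the integral of $2\rho$ over this boundary, using Euclidean area in $\overline D$. The cutoffs and the added constant contribute $O(\theta)$, uniformly on $Y_r$. There are two other contributions.

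The walls meet the support of $\rho_0$ only in the faces $\overline{T_{ij}}\cap\{\xi_3=0\}$, which have area one and weight $w_{ij}$. If $i$ and $j$ are both decided, then the function $2\cdot\mathbf 1_{\Phi(\tau,y)}-1$ equals $\sigma_i$ on $P_i$ and $\sigma_j$ on $P_j'$, so this face contributes $w_{ij}(1-\sigma_i\sigma_j)$. The faces with $i$ or $j$ undecided contribute at most $8d\Lambda/N$ in total.

Hyperplane sections occur only in boxes with undecided index, so there are at most $4d^2$ of them. Each contributes at most $2(A+4\Lambda/N^2)\le4A$.

By Lemma \ref{lem:energy}(ii) and \eqref{eq:N} we obtain
\[
\Per_g\Phi(\tau,y)\le(1+\zeta)\big(E(\sigma,\sigma)+\beta/4\big)+O(\theta)\le(1+\zeta)(c_0-\beta/2)+O(\theta).
\]
The right-hand side is less than $c_0$ for suitable $\zeta$ and $\theta$. Since $\ind Y_r\ge q$, the proposition follows.
\end{proof}

Propositions \ref{prop:omega} and \ref{prop:gamma} together prove Theorem \ref{thm:main}. \qed

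\begin{rem}
By Remark \ref{rem:local}, no family of perimeter at most $c_0$ detects a cohomology class of $\mathcal Z(M)$ of degree at least $4$, whatever the coefficients. So the gap cannot be closed by passing to integral or twisted cohomology.
\end{rem}

\section{Proof of Theorem \ref{thm:sphere}}

Put $f(z)=|z_1^2+z_2^2+z_3^2|^2$. Then $0\le f\le1$ on $S^5$, and
\[
\Per_{g_\eps}\Omega=\int_{\partial^*\Omega}(1+\eps f)\,d\mathcal H^4 .
\]
Volumes and integrals in this section refer to the round metric. As in the deformation theory of Zoll metrics \cite{Guillemin,AMN}, the first-order behaviour is governed by the mean $\bar f(v)$ of $f$ over the equator $v^\perp\cap S^5$.

\begin{lem}\label{lem:funk}
We have $\bar f=\frac{16}{35}+\frac3{35}f$. The set $\{f=0\}$ is $X_2$, up to an isometry, and the open cone $O$ on $\{f<1\}$ admits an odd map to $L_2$.
\end{lem}

\begin{proof}
On $\C^3=\R^6$ we have $\Delta f=16|z|^2$ and $\Delta|z|^4=32|z|^2$, so $f-\frac12$ is a spherical harmonic of degree $4$. Averaging over equators of $S^5$ multiplies such a harmonic by $\frac{1\cdot3}{5\cdot7}$ \cite[\S3.4]{Groemer}. This gives the formula.

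The map
\[
z\longmapsto\frac1{\sqrt2}\begin{pmatrix}z_1+iz_2&iz_3\\ iz_3&z_1-iz_2\end{pmatrix}
\]
is an isometry $\C^3\to\operatorname{Sym}^2\C^2$. It sends $\{f=0\}$ to the unit matrices of rank one, which form $X_2$. Finally, write $z=x+iy$ with $x,y\in\R^3$. Then $f(z)<1$ exactly when $x$ and $y$ are linearly independent, and $f(z)=0$ exactly when they are orthogonal and of equal length. The Gram--Schmidt process therefore gives an odd map $O\to\{f=0\}$.
\end{proof}

Call a set \emph{balanced} if it has half the volume of $S^5$.

\begin{lem}\label{lem:compact}
Let $c\in\R$ and $\eps_k\to0^+$, and let $\Omega_k$ be balanced sets with $\Per_{g_{\eps_k}}\Omega_k\le A_0(1+c\eps_k)$. Then a subsequence converges in $L^1$ to a hemisphere whose centre $v$ satisfies $\bar f(v)\le c$.
\end{lem}

\begin{proof}
By the isoperimetric theorem, a balanced set has round perimeter at least $A_0$, with equality only for hemispheres. So the round perimeter of $\Omega_k$ tends to $A_0$, and $\int_{\partial^*\Omega_k}f\le cA_0$. Compactness and lower semicontinuity for sets of finite perimeter give a subsequence converging to a hemisphere. Since $f$ is continuous and non-negative, $\int_{\partial^*\Omega}f$ is also lower semicontinuous, and therefore $\bar f(v)\le c$.
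\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Consider the odd continuous maps
\[
s(\Omega)=\vol\Omega-\tfrac12\vol S^5,\qquad m(\Omega)=\int_\Omega z\,d\vol .
\]
If $c<\frac{16}{35}$ and $\eps$ is small, Lemmas \ref{lem:funk} and \ref{lem:compact} show that no balanced set has $g_\eps$-perimeter at most $A_0(1+c\eps)$. Every family of positive index contains a balanced set, so $\gamma_3\ge A_0(1+c\eps)$.

Now let $c<\frac{19}{35}$. For the hemisphere centred at $v$, the vector $m$ is a positive multiple of $v$. So for small $\eps$ the same lemmas show that $m(\Omega)\in O$ for every balanced $\Omega$ of $g_\eps$-perimeter at most $A_0(1+c\eps)$. Lemma \ref{lem:slice} gives $\omega_3\ge A_0(1+c\eps)$.

For the upper bounds we use the spherical caps $\{\tau+\langle y,z\rangle>0\}$ with $(\tau,y)\in S^6$. A cap with boundary $\{\langle v,z\rangle=h\}$, where $|v|=1$, has perimeter
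\[
A_0(1-h^2)^2\big(1+\eps\bar f(v,h)\big).
\]
Here $\bar f(v,h)\in[0,1]$ is the mean of $f$ over that boundary. If $h^2\ge\eps$ this perimeter is at most $A_0$. If $h^2\le\eps$ it is at most $A_0(1+\eps\bar f(v))+o(\eps)$, uniformly in $v$. The whole family has height $6$, which gives $\omega_3\le A_0(1+\frac{19}{35}\eps)+o(\eps)$. Its restriction to $Y_2$ has index at least $3$ by Lemma \ref{lem:lens}, which gives $\gamma_3\le A_0(1+\frac{16}{35}\eps)+o(\eps)$.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}

In this section $C$ and $D$ denote constants depending only on $n$, and $C$ may change from line to line. Fix $a>\gamma_p(M,g)$. Let $\delta>0$ be so small that all balls of radius $10\delta$ are $2$-bi-Lipschitz to Euclidean balls in normal coordinates.

Choose a maximal $\delta$-separated set $V\subset M$, so that the balls $B_v=B(v,\delta)$ cover $M$. Make $V$ into a graph by joining distinct points at distance at most $2\delta$. All degrees are at most $D$. Given $u\in[-1,1]^V$, call a vertex $v$ \emph{marked} if $|u_v|\le\frac12$, or if $u_vu_{v'}\le0$ for some neighbour $v'$.

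\begin{lem}\label{lem:BU}
Every continuous odd map $[-1,1]^V\to\R^p$ has a zero with at most $k:=Ca\delta^{1-n}$ marked vertices.
\end{lem}

\begin{proof}
For $\Omega\in\mathcal C(M)$ let $u_v(\Omega)$ be the mean of $2\cdot\mathbf 1_\Omega-1$ over $B_v$. Suppose $v$ is marked for $u(\Omega)$. Then $\Omega$ and its complement each fill at least a quarter of some $\delta$-ball inside $B(v,3\delta)$. By the relative isoperimetric inequality, $\Omega$ has perimeter at least $\delta^{n-1}/C$ in $B(v,3\delta)$. These balls have bounded overlap, so at most $C\delta^{1-n}\Per_g\Omega$ vertices are marked.

Take a family on $Y$ with $\ind Y\ge p$ and perimeter at most $a$. Composing it with $u$ and with the given map yields an odd map $Y\to\R^p$, which must vanish somewhere.
\end{proof}

For $A\subset U\subset V$, the \emph{cut} of $A$ in $U$ is the number of edges between $A$ and $U\setminus A$. Let $w(U)$ be the least number such that one can pass from $\emptyset$ to $U$, adding or deleting one vertex at a time, through subsets of $U$ whose cuts in $U$ are at most $w(U)$. Put $k'=2Dk$.

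The next lemma is a discrete form of the Lusternik--Schnirelmann inequality of Gromov and Guth \cite{Gromov,Guth}. The choice of signs in its proof resembles the blockages of \cite{BRST}.

\begin{lem}\label{lem:LS}
If $U_1,\dots,U_p\subset V$ are disjoint, then $\sum w(U_i)\le k'$.
\end{lem}

\begin{proof}
For $U\subset V$, let $\mathcal O_U$ be the set of those $u\in[-1,1]^V$ with fewer than $w(U)/2D$ marked vertices in $U$. It is open and symmetric.

We claim that $u$ and $-u$ never lie in the same component of $\mathcal O_U$. Suppose they do. After a small perturbation, $u$ has no zero coordinate and is joined to $-u$ in $\mathcal O_U$ by a polygonal path which crosses the coordinate hyperplanes one at a time. The sets $\{v\in U\mid u_v>0\}$ along this path form a sequence $A_0,\dots,A_l=U\setminus A_0$, in which consecutive terms differ by at most one vertex. Both ends of every edge between $A_j$ and $U\setminus A_j$ are marked, so $A_j$ has cut less than $w(U)/2$. The sets $A_j\sd A_0$ then pass from $\emptyset$ to $U$ with cuts less than $w(U)$, which is impossible.

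We can therefore give opposite signs to opposite components of $\mathcal O_U$. The signed distance to the complement of $\mathcal O_U$ is a continuous odd function whose zero set is that complement. Apply Lemma \ref{lem:BU} to these functions for $U_1,\dots,U_p$. At the resulting zero each $U_i$ contains at least $w(U_i)/2D$ marked vertices, and there are at most $k$ in total.
\end{proof}

We now bisect repeatedly, following the scheme of the polynomial partitioning of Guth and Katz \cite{GK}, but with a set function built from $w$ in place of a measure.

\begin{prop}\label{prop:separator}
There is a set $S\subset V$ with $|S|\le k\lceil\log_2p\rceil$ and $w(V\setminus S)\le2k'/p$.
\end{prop}

\begin{proof}
Define
\[
\nu(U)=\max\sum_i\big(w(U_i)-k'/p\big),
\]
where the maximum is over all collections of disjoint subsets $U_i\subset U$, including the empty collection. The function $\nu$ is monotone and is superadditive on disjoint sets. It also satisfies $w(U)\le\nu(U)+k'/p$. By Lemma \ref{lem:LS}, fewer than $p$ terms of such a sum can be positive, and the sum of these terms is at most $k'$. Thus $\nu(V)\le k'$.

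For $U\subset V$ consider the continuous odd function
\[
\varphi_U(u)=\int_0^{1/2}\Big(\nu\big(U\cap\{u>\theta\}\big)-\nu\big(U\cap\{u<-\theta\}\big)\Big)\,d\theta .
\]
Suppose $\varphi_U(u)=0$, and let $U^+$ and $U^-$ be the sets of unmarked vertices of $U$ at which $u$ is positive and negative respectively. No edge joins $U^+$ to $U^-$. The two terms of the integrand have sum at most $\nu(U)$ and have equal integrals, so each integral is at most $\nu(U)/4$. Since $U^\pm\subset\{\pm u>\frac12\}$, monotonicity gives $\nu(U^\pm)\le\nu(U)/2$.

Start with the single piece $V$ and carry out $\lceil\log_2p\rceil$ rounds. In each round there are at most $p$ pieces $U$. Apply Lemma \ref{lem:BU} to their functions $\varphi_U$, put the marked vertices into $S$, and replace each $U$ by $U^+$ and $U^-$. At the end, distinct pieces are not adjacent and each piece has $\nu\le k'/p$, hence $w\le2k'/p$. Passing through the pieces one after another shows that $w(V\setminus S)\le2k'/p$.
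\end{proof}

The last step uses mod $2$ cancellation along a fixed wall, as in Guth's construction of sweepouts \cite{Guth}.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Order $V$ and partition $M$ into the cells $P_v=B_v\setminus\bigcup_{v'<v}B_{v'}$. Each $\partial P_v$ has area at most $C\delta^{n-1}$, and cells whose closures meet correspond to adjacent vertices. Let $\Gamma=\bigcup_{v\in S}\partial P_v$.

Take a sequence of sets which realizes $w(V\setminus S)$, and continue it by adding the vertices of $S$ one at a time. Replace each set by the union of its cells, and interpolate the addition or deletion of $v$ through the sets $P_v\cap B(v,\varrho)$ with $0\le\varrho\le\delta$. This gives a continuous path $\Omega_\theta$ in $\mathcal C(M)$ with $\Omega_0=\emptyset$ and $\Omega_1=M$, such that
\[
\mathcal H^{n-1}(\partial\Omega_\theta\setminus\Gamma)\le C(k'/p+1)\delta^{n-1}.
\]

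For a finite union of intervals $F\subset[0,1]$, taken modulo finite sets, let $\Omega(F)$ be the symmetric difference of the sets $\Omega_\theta$ over the endpoints $\theta$ of $F$. Then $\Omega(F\sd F')=\Omega(F)\sd\Omega(F')$ and $\Omega([0,1])=M$. Regard $S^p$ as the unit sphere in the space of polynomials of degree at most $p$, and put
\[
\Psi(Q)=\Omega\big(\{\theta\in[0,1]\mid Q(\theta)>0\}\big).
\]
This map is odd. It is continuous because $\theta\mapsto\Omega_\theta$ is uniformly continuous and the positivity sets of nearby polynomials differ by a bounded number of short intervals. The boundary of $\Psi(Q)$ lies in the union of at most $p$ of the sets $\partial\Omega_\theta$. In particular it lies in a bounded number of small geodesic spheres, so there is no concentration of mass. Since $\hgt S^p=p$, we obtain
\[
\omega_p\le\mathcal H^{n-1}(\Gamma)+pC(k'/p+1)\delta^{n-1}\le C\big(1+\lceil\log_2p\rceil\big)a+Cp\,\delta^{n-1}.
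\]
Letting $\delta\to0$ and then $a\to\gamma_p$ completes the proof.
\end{proof}

\begin{rem}
We do not know whether the logarithm in Theorem \ref{thm:log} is needed, since the ratio $\omega_3/\gamma_q$ that our construction guarantees is close to one. We also do not know whether $\gamma_2=\omega_2$ for every metric.
\end{rem}

\end{document}
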